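\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sP}{\mathsf P}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}[1]{\bigl\|#1\bigr\|_{\mathrm{TV}}}

\title[Stationary measures of the open KPZ equation]{Stationary measures of the open KPZ equation: General boundary rates and the optimal speed of convergence}
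\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the open asymmetric simple exclusion process (ASEP) on $N$ sites with both reservoir densities within $O(N^{-1/2})$ of $1/2$. We show that its stationary height function lies at Prokhorov distance of order exactly $N^{-1/2}\log N$ from the two-layer Brownian measure of Barraquand and Le Doussal, with explicit effective parameters. The estimate is uniform in the asymmetry $q\in[0,1]$ and in all four boundary rates. It extends the convergence theorem of Schmid and Yang, which assumes Liggett's condition and the KPZ scaling of $q$. We also prove a sharp total variation estimate on the lattice which is uniform in the length of the interval. The proofs rest on an exact two-layer representation, with nonnegative weights, of the five-parameter open ASEP in its whole phase diagram.
\end{abstract}
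\maketitle

\section{Introduction and main results}

\subsection{Preface}

The open Kardar--Parisi--Zhang (KPZ) equation models an interface that grows on a bounded interval with prescribed slopes at the two ends. Barraquand and Le Doussal \cite{BLD} predicted that its stationary profile is the first layer of a reweighted pair of Brownian motions, and Dunlap, Gu and Rosati \cite{DGR} confirmed this for all slopes. Schmid and Yang \cite{SY} then gave a short derivation from the open asymmetric simple exclusion process (ASEP). They proved that the stationary height function of the open ASEP converges weakly to this profile under two assumptions. The asymmetry is tuned to the KPZ scale, and the boundary rates satisfy Liggett's condition, which determines two of the four rates from the other two.

In this paper, we remove both assumptions and find the speed of convergence. We only ask that the reservoir densities be within $O(N^{-1/2})$ of $1/2$, where $N$ is the number of sites. Theorem~\ref{thm:main} then gives matching upper and lower bounds on the distance to the Brownian measure. It covers the KPZ equation, the KPZ fixed point and Gaussian regimes, all intermediate scalings, and arbitrarily slow or fast reservoirs. Theorem~\ref{thm:TV} is a lattice version in total variation, which also applies on arbitrarily long KPZ intervals.

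Liggett's condition enters \cite{SY} through Bryc's two-layer representation \cite{Bryc}. Our main tool, Theorem~\ref{thm:rep}, is a two-layer representation that holds for all rates, in both the fan and the shock region.

\subsection{The open KPZ stationary measure and its degenerations}

For $L>0$ and $u,v\in\mathbb R$, the open KPZ equation is
\[
\partial_th=\tfrac12\partial_{xx}h+\tfrac12(\partial_xh)^2+\dot W,\qquad \partial_xh|_{x=0}=u,\qquad \partial_xh|_{x=L}=-v,
\]
where $\dot W$ is space-time white noise and solutions are meant in the Hopf--Cole sense of \cite[Definition 1.1]{SY}. To treat all lengths at once, we rescale its stationary measure to $[0,1]$. For a bounded measurable $f$ and $\ell\in(0,\infty)$, set
\[
\m_\ell(f)=\frac1\ell\log\int_0^1e^{-\ell f(x)}\,\mathrm dx,\qquad \m_0(f)=-\int_0^1f(x)\,\mathrm dx,\qquad \m_\infty(f)=-\operatorname{ess\,inf}f .
\]

\begin{definition}
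Let $B_1,B_2$ be independent standard Brownian motions on $[0,1]$. For $\ell\in[0,\infty]$ and $\su,\sv\in\mathbb R$, we write $\sP^{\ell,\su,\sv}$ for the law of $B_1$ after the pair is reweighted by a density proportional to
\begin{equation}\label{eq:BM}
\exp\bigl(-\sv\,(B_1(1)-B_2(1))-(\su+\sv)\,\m_\ell(B_1-B_2)\bigr).
\end{equation}
\end{definition}

By \cite[Theorem 1.1]{DGR} and Brownian scaling, $\sP^{\sqrt L,u\sqrt L,v\sqrt L}$ is the stationary law of $x\mapsto L^{-1/2}(h(t,Lx)-h(t,0))$. The case $\ell=\infty$ is the measure proposed in \cite{BLD} for the open KPZ fixed point. For $\ell=0$, the Cameron--Martin theorem gives the law of $B_1(x)+\su x-(\su+\sv)x^2/2$.

We will often use that
\begin{equation}\label{eq:Lip}
\m_\ell(0)=0,\qquad |\m_\ell(f)-\m_\ell(f')|\le\|f-f'\|_\infty .
\end{equation}
Thus the exponent in \eqref{eq:BM} is dominated by a multiple of $\|B_1-B_2\|_\infty$. It follows that $\sP^{\ell,\su,\sv}$ is continuous on $[0,\infty]\times\mathbb R^2$ in total variation, and locally Lipschitz in $(\su,\sv)$, uniformly in $\ell$. It is also locally Lipschitz in $\ell\in(0,\infty)$, since $|\partial_\ell\m_\ell(f)|\le2\|f\|_\infty/\ell$.

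\subsection{The open ASEP}

The open ASEP is a Markov chain on configurations $\tau\in\{0,1\}^N$. A particle jumps to an empty right neighbor at rate $1$ and to an empty left neighbor at rate $q\in[0,1]$. Site $1$ is filled at rate $\alpha>0$ and emptied at rate $\gamma\ge0$. Site $N$ is emptied at rate $\beta>0$ and filled at rate $\delta\ge0$. We denote the unique stationary measure by $\mu_N$. The height function $h^\tau\in C([0,1])$ is the linear interpolation of
\[
h^\tau(j/N)=N^{-1/2}\sum_{i=1}^j(2\tau_i-1),\qquad 0\le j\le N .
\]

Let $a\ge c$ be the roots of $\alpha x^2-(1-q-\alpha+\gamma)x-\gamma$, and define $b\ge d$ in the same way from $(\beta,\delta)$. For $q<1$, these parameters range over all $a,b\ge0$ and $c,d\in(-1,0]$, and
\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+a)(1+c)},\qquad\gamma=-ac\,\alpha,\qquad\beta=\frac{1-q}{(1+b)(1+d)},\qquad\delta=-bd\,\beta .
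\end{equation}
The reservoir densities are $1/(1+a)$ and $b/(1+b)$. The fan region is $ab<1$, the shock region is $ab>1$, and the triple point is $a=b=1$. Liggett's condition means $c=d=-q$.

For $a,b>0$, define $\ell\in[0,\infty]$ and $\su,\sv\in\mathbb R$ by
\begin{equation}\label{eq:scaling}
q=e^{-2\ell/\sqrt N},\qquad a=e^{-2\su/\sqrt N},\qquad b=e^{-2\sv/\sqrt N}.
\end{equation}
A slow reservoir cannot fully impose its density on the bulk. To account for this, we introduce the resistances $R_L=1/(\alpha+\gamma)$ and $R_R=1/(\beta+\delta)$ and the effective parameters
\begin{equation}\label{eq:eff}
\su_*=\su-\frac{(\su+\sv)R_L}{N+R_L+R_R},\qquad \sv_*=\sv-\frac{(\su+\sv)R_R}{N+R_L+R_R}.
\end{equation}
This is Ohm's law for the resistances $R_L$, $N$ and $R_R$ in series. If $|\su|,|\sv|\le K$, then $|\su_*|,|\sv_*|\le K$, and \eqref{eq:rates} gives
\begin{equation}\label{eq:effclose}
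|\su_*-\su|+|\sv_*-\sv|\le \frac{C_K}{N(1-q)} .
\end{equation}

Write $\dist$ for the Prokhorov distance on $(C([0,1]),\|\cdot\|_\infty)$. That is, $\dist(P,P')$ is the infimum of all $s>0$ such that $P(\mathcal A)\le P'(\mathcal A^s)+s$ for every Borel set $\mathcal A$, where $\mathcal A^s$ is the open $s$-neighborhood of $\mathcal A$. Inside $\dist$, we identify a measure on $\{0,1\}^N$ with its image under $\tau\mapsto h^\tau$. We can now state the main result.

\begin{theorem}\label{thm:main}
For every $K\ge1$ there is $C<\infty$ such that the following holds. For all $N\ge C$, all $q\in[0,1]$, and all boundary rates with $|\su|,|\sv|\le K$,
\[
\frac1C\,\frac{\log N}{\sqrt N}\le\dist\bigl(\mu_N,\sP^{\ell,\su_*,\sv_*}\bigr)\le C\,\frac{\log N}{\sqrt N}.
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Fix $L>0$ and $u,v\in\mathbb R$. Let $N=\lfloor nL\rfloor$, $q=e^{-2/\sqrt n}$, $a=q^u$ and $b=q^v$, and let $c,d\in(-1,0]$ depend on $n$ in any way. Then $h^\tau$ converges in law under $\mu_N$ to the open KPZ stationary measure $\sP^{\sqrt L,u\sqrt L,v\sqrt L}$. The Prokhorov distance has exact order $n^{-1/2}\log n$.
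\item[(ii)] Take any sequence of open ASEPs with $N\to\infty$ and $\su,\sv$ bounded. Then the laws of $h^\tau$ are tight. Their limit points are the measures $\sP$ indexed by the limit points of $(\ell,\su_*,\sv_*)$ in $[0,\infty]\times\mathbb R^2$. If $N(1-q)\to\infty$, then $(\su_*,\sv_*)$ may be replaced by $(\su,\sv)$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor} assuming Theorem \ref{thm:main}]
In (i), we have $\ell=\sqrt L+O(1/n)$ and $(\su,\sv)=(u\ell,v\ell)$, and the right side of \eqref{eq:effclose} is $O(n^{-1/2})$. The Lipschitz property of $\sP$ gives the claim. Part (ii) follows from the continuity of $\sP$, the compactness of $[0,\infty]\times[-K,K]^2$, and \eqref{eq:effclose}.
\end{proof}

After rescaling, \cite[Theorem 1.4]{SY} is the convergence statement in (i) for $c=d=-q$.

The logarithm in Theorem~\ref{thm:main} is the cost of comparing a lattice path with a Brownian path, and it disappears on the lattice. For $\tau,\xi\in\{0,1\}^N$, put $g_j=\sum_{i\le j}(\tau_i-\xi_i)$. For $q\in(0,1)$ and $ab=q^\lambda$, define a probability measure on $\{0,1\}^N$ by
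\begin{equation}\label{eq:nu}
\nu_N^{(q,a,b)}(\tau)\propto\sum_{\xi\in\{0,1\}^N}b^{g_N}\,T^{-\lambda},\qquad\text{where } T=\sum_{j=0}^Nq^{g_j}.
\end{equation}
This is the random walk analogue of \eqref{eq:BM}. Let $a_*,b_*$ correspond to $\su_*,\sv_*$ through \eqref{eq:scaling}.

\begin{theorem}\label{thm:TV}
For every $K\ge1$ there is $C<\infty$ such that the following holds for all $N\ge2$, $q=e^{-\eps}\in(0,1)$ and $c,d\in(-1,0]$.
\begin{enumerate}
\item[(i)] If $N\ge\eps^{-2}$, and $a=q^u$, $b=q^v$ with $|u|,|v|\le K$, then $\TV{\mu_N-\nu_N^{(q,a,b)}}\le C|u+v|\,\eps$.
\item[(ii)] If $N\le\eps^{-2}$ and $|\su|,|\sv|\le K$, then $\TV{\mu_N-\nu_N^{(q,a_*,b_*)}}\le CN^{-1/2}$.
\end{enumerate}
\end{theorem}

Part (i) puts no upper bound on $N$, so the KPZ length $L=N\eps^2/4$ may diverge at any speed. The order $\eps$ cannot be improved; see Remark~\ref{rem:sharp}. Let us stress that our results concern stationary measures only, and that we do not track how the constants grow with $K$.

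\subsection{Related works}

The open ASEP dynamics converge to the open KPZ equation under Liggett's condition \cite{CS,Par}. In the fan region, the limiting stationary measure was found by Corwin and Knizel \cite{CK} and brought into Brownian form in \cite{BLD,BKWW}. It was derived from the Enaud--Derrida matrices in \cite{BLD2,Him}. Beyond the fan region, we refer to \cite{BCY,DGR,HW,SY}.

K.~Yang \cite{KY} removed Liggett's condition from the convergence of the dynamics and of the stationary measures. He works at KPZ scaling, with boundary rates within $O(N^{-1/2})$ of half the bulk rate, and these rates may depend on the configuration. Together with \cite{DGR}, this already gives qualitative convergence to the Brownian measure for such rates. In Corollary~\ref{cor}(i), the rates $\alpha,\beta$ may be as small as order $N^{-1/2}$, or arbitrarily large.

For fixed $q$, convergence to $\sP^{\infty,\su,\sv}$ is due to \cite{BWW} in the fan region, to \cite{BZ} for the open TASEP, and to \cite{WY} in the shock region. For fixed reservoir densities, Gaussian fluctuations at $1-q\asymp1/N$ were studied in \cite{DELO}, and the effect of slow reservoirs at $q=1$ in \cite{BMNS}. Total variation approximations for fixed rates were obtained in \cite{SY1,SY2} in the shock region under Liggett's condition, and in \cite{SY3} in the fan region. We are not aware of an earlier estimate at the triple point that gives the speed of convergence or that is uniform in $q$.

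Two-layer representations in the present sense go back to \cite{BCY}. They were obtained for the open TASEP in \cite{BZ} and under Liggett's condition in \cite{Bryc}. The idea of reading the polynomial weights as generating functions of a Markov chain is due to Schmid and Yang \cite{SY1}. Their chain is driven by the occupation counts of the levels of the path, whereas ours follows the path from left to right. A positive five-parameter formula of a different kind is given by the staircase tableaux of \cite{CW}.

\subsection{Strategy for the proof}

The Enaud--Derrida matrices \cite{ED} write the weight of a two-layer configuration as a series in $ab$ whose coefficients involve a product of $N$ linear factors. The series diverges in the shock region. We expand the product in a Bernstein-type basis for which each basis element contributes a single power of $ab$. The coefficients turn out to be the law of a Markov chain $M$ at time $N$, and the resulting formula extends to all $a,b$.

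As in \cite{SY}, we then study an exponential transform of the chain. Its drift does not depend on the state of the chain, which yields a martingale. From this martingale we show that the weight is close to a power of an explicit sum $S$. It remains to compare $S$ with the sum $T$ in \eqref{eq:nu}. For $N\ge\eps^{-2}$, we use a discrete integration by parts for Gibbs averages, a device familiar from spin glasses. For $N\le\eps^{-2}$, a Taylor expansion produces \eqref{eq:eff}. Finally, we pass to Brownian motion with the Koml\'os--Major--Tusn\'ady coupling, which was used for this purpose in \cite{Him}.

\subsection{Outline of the paper}

Section~\ref{sec:rep} proves the two-layer representation, and Section~\ref{sec:weights} estimates its weights. Section~\ref{sec:limits} contains the proofs of Theorems~\ref{thm:TV} and~\ref{thm:main}.

\section{Characterization of the stationary measure for general boundary rates}\label{sec:rep}

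\subsection{Basic notations}

Let $q\in[0,1)$, $c,d\in(-1,0]$ and $\kappa=cd\in[0,1)$. We use the conventions $0^0=1$ and $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$. For a two-layer configuration $\omega=(\tau,\xi)\in\{0,1\}^N\times\{0,1\}^N$, set
\[
g_i=\sum_{j\le i}(\tau_j-\xi_j),\qquad \theta_i=|d|^{\tau_i}|c|^{1-\xi_i}\in[\kappa,1].
\]
Note that $\theta_i=1$ when the $i$-th step of $g$ goes down, and $\theta_i=\kappa$ when it goes up.

\subsection{The auxiliary Markov chain}

\begin{definition}\label{def:chain}
Given $\omega$, let $(M_i)_{i=0}^N$ be the Markov chain with $M_0=0$ and increments $\zeta_i=M_i-M_{i-1}\in\{0,1\}$, where $\zeta_i=1$ has conditional probability
\begin{equation}\label{eq:p}
p_i=\frac{\theta_i\,q^{J_{i-1}}-\kappa q^{i-1}}{1-\kappa q^{i-1}},\qquad\text{with } J_i=M_i+g_i .
\end{equation}
We write $\PP_\omega$ and $\E_\omega$ for its law and expectation.
\end{definition}

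The chain is well defined, and $0\le J_i\le i$ for all $i$. Indeed, suppose that $0\le J_{i-1}\le i-1$. Then $p_i\in[0,1]$. To have $J_i<0$, we would need $J_{i-1}=0$, a down step and $\zeta_i=0$, but in that case $p_i=1$. To have $J_i>i$, we would need $J_{i-1}=i-1$, an up step and $\zeta_i=1$, but in that case $p_i=0$.

The next lemma explains the choice \eqref{eq:p}.

\begin{lemma}\label{lem:basis}
Let $q\in(0,1)$, and put $\mathsf B_{i,m}(x)=(\kappa x;q)_{i-m}\prod_{k=0}^{m-1}(1-q^{-k}x)$ for $0\le m\le i$. Then
\[
\prod_{j=1}^i\bigl(1-\theta_jq^{g_{j-1}}x\bigr)=\E_\omega\bigl[\mathsf B_{i,M_i}(x)\bigr],\qquad0\le i\le N.
\]
\end{lemma}

\begin{proof}
On $\{M_{i-1}=m\}$, equation \eqref{eq:p} says that $\theta_iq^{g_{i-1}}=p_iq^{-m}+(1-p_i)\kappa q^{i-1-m}$. Hence
\[
\bigl(1-\theta_iq^{g_{i-1}}x\bigr)\mathsf B_{i-1,m}(x)=p_i\mathsf B_{i,m+1}(x)+(1-p_i)\mathsf B_{i,m}(x),
\]
and the claim follows by induction on $i$.
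\end{proof}

\subsection{The two-layer representation}

\begin{theorem}\label{thm:rep}
For all $N\ge1$, $q\in[0,1)$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$,
\begin{equation}\label{eq:rep}
\mu_N(\tau)\propto\sum_{\xi\in\{0,1\}^N}\E_{(\tau,\xi)}\bigl[a^{M_N}\,b^{M_N+g_N}\bigr].
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Assume first that $q\in(0,1)$ and $0<ab<1$. We recall the matrix product ansatz \cite{DEHP}. Suppose that
\begin{equation}\label{eq:DEHP}
\begin{gathered}
\mathsf{DE}-q\mathsf{ED}=(1-q)(\mathsf D+\mathsf E),\\
\langle W|(\alpha\mathsf E-\gamma\mathsf D)=(1-q)\langle W|,\qquad(\beta\mathsf D-\delta\mathsf E)|V\rangle=(1-q)|V\rangle,
\end{gathered}
\end{equation}
and that all products converge absolutely. Then the weights $\langle W|\prod_{i=1}^N(\tau_i\mathsf D+(1-\tau_i)\mathsf E)|V\rangle$ solve the stationarity equations of the open ASEP.

We use a form of the solution in \cite{ED}, and verify it for completeness. Let $\mathsf D=1+\mathsf d$ and $\mathsf E=1+\mathsf e$ act on sequences indexed by $n\ge0$. With $x=q^n$, set
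\[
\mathsf df(n)=dx\,f(n)+(1-\kappa x)f(n+1),\qquad \mathsf ef(n)=cx\,f(n)+(1-x)f(n-1),
\]
and let $W_n=a^n(\kappa;q)_n/(q;q)_n$ and $V_n=b^n$. All products converge absolutely because $ab<1$. By \eqref{eq:rates}, the relations \eqref{eq:DEHP} are equivalent to
\[
\mathsf{de}-q\mathsf{ed}=1-q,\qquad\langle W|(\mathsf e+ac\,\mathsf d)=(a+c)\langle W|,\qquad(\mathsf d+bd\,\mathsf e)|V\rangle=(b+d)|V\rangle .
\]
In the first relation, the off-diagonal entries cancel. Its $n$-th diagonal entry, and the $n$-th entries of the other two relations divided by $W_n$ and $V_n$, are
\begin{align*}
(1-q)\kappa x^2+(1-\kappa x)(1-qx)-(1-x)(q-\kappa x)&=1-q,\\
cx+a(1-\kappa x)+a\kappa x+c(1-x)&=a+c,\\
dx+b(1-\kappa x)+b\kappa x+d(1-x)&=b+d .
\end{align*}
These identities hold, which proves \eqref{eq:DEHP}.

\smallskip\noindent\textbf{Step 2.} Expand the matrix product over index paths $(n+g_i)_{i=0}^N$. The weight of $\tau$ becomes
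\[
\sum_\xi b^{g_N}\sum_{n\ge0}(ab)^n\frac{(\kappa;q)_n}{(q;q)_n}\prod_{i=1}^N\bigl(1-\theta_iq^{n+g_{i-1}}\bigr).
\]
Paths that become negative contribute zero, because a down step from level $0$ has a vanishing factor. Since $\mathsf B_{N,m}(q^n)=0$ for $0\le n<m$, the substitution $n=m+k$ gives
\[
\sum_{n\ge0}(ab)^n\frac{(\kappa;q)_n}{(q;q)_n}\mathsf B_{N,m}(q^n)=(ab)^m\sum_{k\ge0}(ab)^k\frac{(\kappa;q)_{N+k}}{(q;q)_k}.
\]
The last series is positive and does not depend on $m$. By Lemma~\ref{lem:basis}, the right side of \eqref{eq:rep} therefore solves the stationarity equations.

\smallskip\noindent\textbf{Step 3.} Fix $q,c,d$. Since $M_N,J_N\ge0$, the right side of \eqref{eq:rep} is a polynomial in $(a,b)$. After multiplication by $(1+a)(1+b)$, the stationarity equations are polynomial identities in $(a,b)$. They hold on an open set, hence for all $a,b\ge0$. They extend to $q=0$ because \eqref{eq:p} is continuous in $q\in[0,1)$.

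The weights are nonnegative. They do not all vanish, since for $\tau=\xi=0$ we have $\theta_i=|c|<1$, so $M_N=J_N=0$ has positive probability. Uniqueness of $\mu_N$ completes the proof.
\end{proof}

\section{Uniform asymptotics of the polynomial weights}\label{sec:weights}

From now on, $N\ge2$ and $q=e^{-\eps}\in(0,1)$, so that $\ell=\eps\sqrt N/2$. Under $\PP$, the configuration $\omega$ is uniform, and $M$ has conditional law $\PP_\omega$. If $ab=q^\lambda$, Theorem~\ref{thm:rep} says that $\mu_N$ is the law of $\tau$ after $\PP$ is reweighted by $b^{g_N}q^{\lambda M_N}$. The goal of this section is to estimate $\E_\omega[q^{\lambda M_N}]$. We set
\begin{equation}\label{eq:notation}
\begin{gathered}
\heps=q^{-1}-1,\qquad A_i=1-\kappa q^{i-1},\qquad w_i=\theta_iq^{g_{i-1}},\\
S=\frac{q-\kappa}{1-q}+\sum_{i=1}^Nw_i,\qquad S'=1+\sum_{i=1}^Nw_i .
\end{gathered}
\end{equation}
Constants $C$ may change from line to line. They depend only on $K$ and, in moment bounds, on the order of the moment.

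\begin{proposition}\label{prop:quenched}
For every $\omega$, we have $S\ge q$ and the following bounds.
\begin{enumerate}
\item[(i)] For each $K\ge1$ there is $\eps_0=\eps_0(K)\in(0,1/3]$ such that, for $\eps\le\eps_0$ and $|\lambda|\le K$,
\[
\Bigl|\log\E_\omega\bigl[q^{\lambda M_N}\bigr]+\lambda\log(\heps S/A_N)\Bigr|\le C|\lambda|\eps .
\]
\item[(ii)] For all $\eps>0$ and $y\ge0$,
\[
\PP_\omega\bigl(|M_N-\eps^{-1}\log S'|\ge1+y\bigr)\le\frac{4e^{-\eps y}}{1-q}.
\]
\end{enumerate}
\end{proposition}

Under Liggett's condition, $S=qT$. Part (i) then gives $\mu_N(\tau)=e^{O(|\lambda|\eps)}\nu_N^{(q,a,b)}(\tau)$ for every $\tau$ and every $N\ge2$. This is a quantitative counterpart of \cite[Lemma 3.9]{SY} that is uniform in $L$.

When $\ell$ is small, $\lambda=(\su+\sv)/\ell$ is unbounded, and we need a second estimate. Working under $\PP$, we write $Z=O_*(s)$ if $\E[|Z|^k]^{1/k}\le Cs$ for every $k\ge1$. We call $Z$ \emph{tame} if $\E e^{k|Z|}\le C$ for every $k\ge1$. Both notions are stable under conditional expectation and under adding two variables, and $O_*(s)O_*(s')=O_*(ss')$. If $Z,Z'$ are tame, then Jensen's and H\"older's inequalities give
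\begin{equation}\label{eq:tame}
\begin{gathered}
\E e^Z\ge1/C,\qquad e^{sZ}=1+O_*(|s|)\ \text{ for }|s|\le1,\\
e^Z-e^{Z'}=O_*(s)\ \text{ whenever }Z-Z'=O_*(s).
\end{gathered}
\end{equation}
By the maximal Azuma--Hoeffding inequality, $N^{-1/2}\max_j|g_j|$ is tame.

\begin{proposition}\label{prop:annealed}
Let $9\le N\le\eps^{-2}$ and $|\lambda|\ell\le2K$. There are deterministic $\Gamma_0,S_0>0$ such that $\ell^{-1}\log(S/S_0)$ is tame and
\[
\E_\omega\bigl[q^{\lambda M_N}\bigr]=\Gamma_0\,S^{-\lambda}\bigl(1+O_*(N^{-1/2})\bigr).
\]
\end{proposition}

Both propositions rely on the following martingale, which is modeled on \cite[Lemma 3.2]{SY}. Let $\F_i=\sigma(\omega,M_1,\dots,M_i)$.

\begin{lemma}\label{lem:mart}
Set $Y_i=A_iq^{-M_i}$, $D_i=\heps\sum_{j>i}w_j$ and $U_i=Y_i+D_i$. Then $(U_i)_{i=0}^N$ is a positive $(\F_i)$-martingale with $U_0=\heps S\ge1-q$ and $U_N=A_Nq^{-M_N}$. For $1\le i\le N$,
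\begin{equation}\label{eq:ratio}
\frac{U_i}{U_{i-1}}=1+\heps\rho_i(\zeta_i-p_i),\qquad\text{where }\rho_i=\frac{A_iq^{-M_{i-1}}}{U_{i-1}}\in(0,1].
\end{equation}
Moreover, $\rho_ip_i\le w_i/U_{i-1}$, $D_i\le U_{i-1}$, and $D_0\le(1+q^{-1})U_0$.
\end{lemma}

\begin{proof}
We have $Y_i=A_iq^{-M_{i-1}}(1+\heps\zeta_i)$. By \eqref{eq:p} and \eqref{eq:notation},
\[
A_iq^{-M_{i-1}}p_i=w_i-\kappa q^{i-1}q^{-M_{i-1}},\qquad A_i-\heps\kappa q^{i-1}=A_{i-1}.
\]
The first identity gives the bound on $\rho_ip_i$. Together they give
\[
Y_i-Y_{i-1}=\heps w_i+\heps A_iq^{-M_{i-1}}(\zeta_i-p_i),
\]
which proves the martingale property and the identity in \eqref{eq:ratio}.

Both $A_i$ and $M_i$ are nondecreasing, and $A_1>0$. Hence $U_{i-1}=\E[U_N\mid\F_{i-1}]\ge A_Nq^{-M_{i-1}}>0$. This shows that $\rho_i\in(0,1]$ and $U_0\ge A_N\ge1-q$. For $i\ge1$ we have $Y_i>0$, so $D_i\le\E[U_i\mid\F_{i-1}]=U_{i-1}$. Finally, $D_0\le D_1+\heps\le U_0+U_0/q$.
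\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quenched}]
The bound $S\ge q$ is equivalent to $U_0\ge1-q$.

\smallskip\noindent\textbf{Step 1.} We prove (i). For $\eps\le1/3$ we have $\heps\le1/2$. Choose $C_1=C_1(K)$ with $(1+x)^r\le1+rx+C_1x^2$ for all $|x|\le1/2$ and $|r|\le K+1$. Put $s=2C_1\heps$, and take $\eps_0$ so small that $s\le1$. Let $x_i=(D_{i-1}-D_i)/U_{i-1}$. By Lemma~\ref{lem:mart},
\[
\E[U_i^r\mid\F_{i-1}]\le U_{i-1}^r\bigl(1+C_1\heps^2\rho_i^2p_i\bigr)\le U_{i-1}^r(1+sx_i/2),\qquad|r|\le K+1 .
\]
For $r=\pm K$, define $f_i=U_i^r+sD_iU_i^{r-1}$. Since $D_i$ depends only on $\omega$ and $sD_i/U_{i-1}\le1$,
\[
\E[f_i\mid\F_{i-1}]\le U_{i-1}^r\Bigl(1+\frac{sD_i}{U_{i-1}}\Bigr)\Bigl(1+\frac{sx_i}2\Bigr)\le U_{i-1}^r\Bigl(1+\frac{sD_i}{U_{i-1}}+sx_i\Bigr)=f_{i-1}.
\]
Therefore $\E_\omega U_N^r\le f_0\le(1+3s)U_0^r$.

The function $\psi(\lambda)=\log\E_\omega[(U_N/U_0)^{-\lambda}]$ is convex, with $\psi(0)=0$ and $\psi(\pm K)\le3s$. Thus $-\psi(-\lambda)\le\psi(\lambda)\le3s|\lambda|/K$ for $|\lambda|\le K$. As $\psi(\lambda)$ is the quantity in (i), the claim follows.

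\smallskip\noindent\textbf{Step 2.} We prove (ii). We have $\E_\omega q^{-M_N}=U_0/A_N\le q^{-1}S'/(1-q)$. By Markov's inequality, the upper tail is at most $e^{-\eps y}/(1-q)$.

For the lower tail, let $m\ge0$ be real and $t=\min\{i:M_i>m\}\wedge N$. Optional stopping and $Y_0\ge-\heps$ give
\[
\heps\,\E_\omega\sum_{i\le t}w_i=\E_\omega Y_t-Y_0\le q^{-m-1}+\heps .
\]
On $\{M_N\le m\}$ we have $t=N$. Hence
\[
S'\,\PP_\omega(M_N\le m)\le2+\frac{q^{-m}}{1-q}\le\frac{3q^{-m}}{1-q}.
\]
The outer inequality is trivial for $m<0$. Now take $m=\eps^{-1}\log S'-y$.
\end{proof}

For Proposition~\ref{prop:annealed}, we first show that the chain fluctuates at most diffusively.

\begin{lemma}\label{lem:conc}
Let $\bar M_i=\E M_i=\E J_i$ and $\bar U=A_Nq^{-\bar M_N}$. Then $(J_i-\bar M_i)/\sqrt N$ and $(M_i-\bar M_i)/\sqrt N$ are tame, uniformly in $i$. If $\ell\le1$, the same holds for $\ell^{-1}\log(U_i/\bar U)$.
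\end{lemma}

\begin{proof}
Realize $\zeta_i=\mathbf 1\{z_i\le p_i\}$ with independent uniform $z_i\in(0,1)$. Changing one triple $(\tau_j,\xi_j,z_j)$ changes $J_j$ by at most $3$. Afterwards, the distance between the two copies of $J$ cannot grow, because $p_i$ is nonincreasing in $J_{i-1}$. So every $J_i$ changes by at most $3$, and every $M_i=J_i-g_i$ by at most $5$. The bounded differences inequality \cite{McD} now bounds the probability of a deviation $y\sqrt N$ from the mean by $2e^{-2y^2/25}$.

For the last claim, put $Z=2(M_N-\bar M_N)/\sqrt N$, so that $U_i/\bar U=\E[e^{\ell Z}\mid\F_i]$. By Jensen's inequality,
\[
\E[Z\mid\F_i]\le\ell^{-1}\log(U_i/\bar U)\le\log\E[e^Z\mid\F_i],
\]
and both bounds are tame.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:annealed}]
Here $\ell\le1/2$. The tameness claim is Lemma~\ref{lem:conc} for $i=0$, with $S_0=\bar U/\heps$.

\smallskip\noindent\textbf{Step 1.} We show that $Q=N^{-1}\sum_i\rho_i^2p_i(1-p_i)\in[0,1]$ equals a constant up to $O_*(N^{-1/2})$. Let $\bar\rho_i=A_iq^{-\bar M_{i-1}}/\bar U\in(0,1]$. Let $\bar p_i\in[0,1]$ be given by \eqref{eq:p} with $J_{i-1}$ replaced by its mean, so that $\bar p_i$ depends only on $\theta_i$. By Lemma~\ref{lem:conc} and \eqref{eq:tame},
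\[
\rho_i/\bar\rho_i=1+O_*(\ell),\qquad y_i:=q^{J_{i-1}-\bar M_{i-1}}=1+O_*(\ell),\qquad \E U_0\le C\bar U .
\]
We have $\E w_i=\E\theta_i\,\E q^{g_{i-1}}\ge1/4$ and $U_0\ge D_1$, so $\bar U\ge\eps N/C$. Moreover, $\bar\rho_ip_i\le y_i/\bar U$ and $\bar\rho_i|p_i-\bar p_i|\le|y_i-1|/\bar U$. Thus
\[
\bigl|\rho_i^2p_i(1-p_i)-\bar\rho_i^2\bar p_i(1-\bar p_i)\bigr|\le2|\rho_i-\bar\rho_i|\,p_i+\bar\rho_i|p_i-\bar p_i|=O_*\Bigl(\frac{\ell}{\eps N}\Bigr)=O_*(N^{-1/2}).
\]
The variables $\bar\rho_i^2\bar p_i(1-\bar p_i)$ are independent and lie in $[0,1]$. Their average therefore equals its mean up to $O_*(N^{-1/2})$.

\smallskip\noindent\textbf{Step 2.} Let $\Phi=\sum_i\log\E[(U_i/U_{i-1})^{-\lambda}\mid\F_{i-1}]$. Since $(|\lambda|+2)\heps\le CN^{-1/2}$, a Taylor expansion in \eqref{eq:ratio}, with error $O(N^{-3/2})$ in each term, gives
\[
\Phi=\tfrac12\lambda(\lambda+1)\heps^2NQ+O(N^{-1/2}).
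\]
Hence $|\Phi|\le C$. By Step 1, $\Phi=\phi+O_*(N^{-1/2})$ for a constant $\phi$ with $|\phi|\le C$.

The variable $\mathcal E=(U_N/U_0)^{-\lambda}e^{-\Phi}$ satisfies $\E_\omega\mathcal E=1$ by construction, and $\mathcal E=O_*(1)$ by Lemma~\ref{lem:conc}. Therefore
\[
\E_\omega\bigl[(U_N/U_0)^{-\lambda}\bigr]=e^\phi+\E_\omega\bigl[\mathcal E(e^\Phi-e^\phi)\bigr]=e^\phi\bigl(1+O_*(N^{-1/2})\bigr).
\]
This is the claim, with $\Gamma_0=e^\phi(A_N/\heps)^\lambda$.
\end{proof}

\section{Approximation of the stationary measure and its scaling limits}\label{sec:limits}

We will compare reweighted measures through an elementary bound. If $f,f'\ge0$ have positive finite means under some probability measure, then
\begin{equation}\label{eq:TVbasic}
\frac12\E\Bigl|\frac f{\E f}-\frac{f'}{\E f'}\Bigr|\le\frac{\E|f-f'|}{\E f'} .
\end{equation}
We also write $\bar\theta=\E\theta_i=(1-c)(1-d)/4\in[1/4,1]$ and $\chi_i=\theta_i/\bar\theta-1$. Under $\PP$, the $\chi_i$ are independent and centered, and $|\chi_i|\le3$.

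\subsection{Long intervals}

Let $a=q^u$ and $b=q^v$ with $|u|,|v|\le K$, and put $\lambda=u+v$. Let $\Q$ be $\PP$ reweighted by $\Psi=b^{g_N}T^{-\lambda}$, so that $\tau$ has law $\nu_N^{(q,a,b)}$ under $\Q$. We compare $S$ with $T$ by means of the Gibbs weights $\pi_j=q^{g_j}/T$, $0\le j\le N$.

\begin{lemma}\label{lem:Gibbs}
Let $k\ge1$ be an integer. For all $\eps>0$,
\begin{equation}\label{eq:G1}
\E_\Q\bigl[(T/S')^k\bigr]\le Ce^{C\eps}.
\end{equation}
If $N^{-1/2}\le\eps\le1$, then also
\begin{equation}\label{eq:G2}
\max_j\E_\Q\bigl[\pi_j^k\bigr]\le C\eps^{2k},\qquad\E_\Q\Bigl[\Bigl(\sum_{i=1}^N\chi_i\pi_{i-1}\Bigr)^2\Bigr]\le C\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider a product $F=\Psi\pi_{j_1}\cdots\pi_{j_k}$. Then
\[
\log F=-\eps(vg_N+g_{j_1}+\dots+g_{j_k})-(\lambda+k)\log T .
\]
We regard $F$ as a smooth function of real increments $y_i=g_i-g_{i-1}\in[-1,1]$. Its derivatives satisfy
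\begin{equation}\label{eq:deriv}
|\partial_i\log F|\le C\eps,\qquad|\partial_i\partial_l\log F|\le C\eps^2 .
\end{equation}
Indeed, $-\eps^{-1}\partial_i\log T$ is the mean of an indicator under $\pi$, and $\eps^{-2}\partial_i\partial_l\log T$ is the covariance of two indicators. Let $\PP_F$ be $\PP$ reweighted by $F$. By \eqref{eq:deriv}, conditionally on the other pairs, each of the four values of $(\tau_i,\xi_i)$ has $\PP_F$-probability between $e^{-C\eps}/4$ and $e^{C\eps}/4$.

\smallskip\noindent\textbf{Step 1.} Cut $\{0,\dots,N\}$ into maximal intervals on which $g$ is nondecreasing. Let $n_j$ be the number of points in the interval containing $j$. On each interval, $q^{g_j}$ is largest at the first point $i$. There it equals $1$ if $i=0$, and $w_i/q$ otherwise. Hence $\sum_jq^{g_j}/n_j\le S'/q$, and Jensen's inequality gives
\[
(T/S')^k\le q^{-k}\Bigl(\sum_j\pi_j/n_j\Bigr)^{-k}\le q^{-k}\sum_j\pi_jn_j^k .
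\]
If $n_j>2m$, then there are $m$ consecutive steps next to $j$, on its left or on its right, none of which goes down. For $F=\Psi\pi_j$, this has $\PP_F$-probability at most $2(1-e^{-C\eps}/4)^m$. Thus $\E_\Q[\pi_jn_j^k]\le Ce^{C\eps}\E_\Q\pi_j$. Summing over $j$ proves \eqref{eq:G1}.

\smallskip\noindent\textbf{Step 2.} Now let $N^{-1/2}\le\eps\le1$. For $F=\Psi\pi_j^k$, each increment has mean $O(\eps)$ under $\PP_F$. By Jensen's inequality,
\[
\E_\Q\bigl[\pi_j^{k-1}\pi_l\bigr]=\E_\Q\bigl[\pi_j^k\,q^{g_l-g_j}\bigr]\ge e^{-C\eps^2|l-j|}\,\E_\Q\bigl[\pi_j^k\bigr].
\]
At least $\eps^{-2}$ indices $l\in\{0,\dots,N\}$ satisfy $|l-j|\le\eps^{-2}$. Summing over them gives $\E_\Q\pi_j^k\le C\eps^2\E_\Q\pi_j^{k-1}$. This proves the first bound in \eqref{eq:G2} by induction. It also shows that $\sum_j\E_\Q\pi_j^2\le C\eps^2$, which controls the diagonal terms in the second bound.

\smallskip\noindent\textbf{Step 3.} For $i\ne l$, take $F=\Psi\pi_{i-1}\pi_{l-1}$. Since $\chi_i$ and $\chi_l$ are centered under the product measure $\PP$,
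\[
\E[\chi_i\chi_lF]=\E\bigl[\chi_i\chi_l\bigl(F-F|_{y_i=0}-F|_{y_l=0}+F|_{y_i=y_l=0}\bigr)\bigr].
\]
By \eqref{eq:deriv}, the mixed difference is at most $C\eps^2F$ in absolute value. Hence
\[
\bigl|\E_\Q[\chi_i\chi_l\pi_{i-1}\pi_{l-1}]\bigr|\le C\eps^2\,\E_\Q[\pi_{i-1}\pi_{l-1}].
\]
Summing over $i\ne l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}(i)]
By Theorem~\ref{thm:rep}, $\mu_N$ is the law of $\tau$ after $\Q$ is reweighted by $T^\lambda q^{\lambda M_N}$. Let $\eps_0=\eps_0(2K)$ be as in Proposition~\ref{prop:quenched}.

\smallskip\noindent\textbf{Case 1: $\eps\le\eps_0$.} By Proposition~\ref{prop:quenched}(i), $T^\lambda\E_\omega[q^{\lambda M_N}]$ is a constant multiple of $H^{-\lambda}e^{O(|\lambda|\eps)}$, where
\[
H=\frac S{\bar\theta T}=1-\pi_N+\sum_{i=1}^N\chi_i\pi_{i-1}+\frac{q-\kappa}{(1-q)\bar\theta}\,\pi_0 .
\]
The coefficient of $\pi_0$ is $O(1/\eps)$. So \eqref{eq:G2} gives $\E_\Q[(H-1)^2]\le C\eps^2$. Since $H\le4+C\pi_0/\eps$, it also gives $\E_\Q H^k\le C$. From $S\ge q$ we get $S'\le S+2\le CS$, and then \eqref{eq:G1} gives $\E_\Q H^{-k}\le C$. Now
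\[
|H^{-\lambda}-1|\le|\lambda|\,|H-1|\,\max(H,H^{-1})^{2K+1}.
\]
By the Cauchy--Schwarz inequality, $\E_\Q|H^{-\lambda}-1|\le C|\lambda|\eps$. We conclude with \eqref{eq:TVbasic}.

\smallskip\noindent\textbf{Case 2: $\eps>\eps_0$.} We may assume that $|\lambda|\eps\le\eps_0/4$, since the claim is otherwise trivial. Write $T^\lambda q^{\lambda M_N}=e^{-\lambda\eps Z}$, where
\[
Z=(M_N-\eps^{-1}\log S')+\eps^{-1}\log(S'/T).
\]
Proposition~\ref{prop:quenched}(ii) controls the first term. The second is bounded above because $S'\le2T$, and its lower tail is controlled by \eqref{eq:G1} with $k=1$. Together, these give $\Q(|Z|\ge C+2y)\le Ce^{-\eps_0y}$ for $y\ge0$. Hence
\[
\E_\Q|e^{-\lambda\eps Z}-1|\le|\lambda|\eps\,\E_\Q\bigl[|Z|e^{\eps_0|Z|/4}\bigr]\le C|\lambda|\eps,
\]
and \eqref{eq:TVbasic} applies again.
\end{proof}

\begin{remark}\label{rem:sharp}
The order $\eps$ is attained. Take $a=b=q^{-1/2}$, $c=0$, $d=-q$ and $N=\lceil\eps^{-2}\rceil$. By Lemma~\ref{lem:mart}, $\E_\omega[(ab)^{M_N}]$ is proportional to
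\[
S/q=(1-q)^{-1}+\sum_{j=1}^N\xi_jq^{g_j}.
\]
Let $\Pi_j$ be the product measure with density $1/(1+b)$ on the first $j$ sites and $b/(1+b)$ on the others. Then $\sum_\xi b^{g_N}q^{g_j}$ is a multiple of $\Pi_j(\tau)$, with a factor that does not depend on $j$. Inserting $\xi_j$ multiplies this sum by $1/(1+\sqrt q)$. Writing $\nu=\nu_N^{(q,a,b)}$, we obtain
\[
\nu\propto\sum_{j=0}^N\Pi_j,\qquad\mu_N\propto\frac{\Pi_0}{1-\sqrt q}+\sum_{j=1}^N\Pi_j .
\]
So $\mu_N-\nu=s(\Pi_0-\nu)$ with $s\sim2\eps$ as $\eps\to0$. The variable $h^\tau(1)$ is symmetric under $\nu$. Under $\Pi_0$, it converges to a normal variable with mean $1/4$ and variance $1$. Hence $\|\Pi_0-\nu\|_{\mathrm{TV}}$ stays bounded away from zero.
\end{remark}

\subsection{Short intervals}

Define the step function $X(x)=2g_{\lfloor(N+1)x\rfloor}/\sqrt N$ for $x\in[0,1)$, and put $X(1)=2g_N/\sqrt N$. Then $\m_\ell(X)=\ell^{-1}\log(T/(N+1))$. Therefore $\nu_N^{(q,a,b)}$ is the law of $\tau$ after $\PP$ is reweighted by $\exp(G_{\su,\sv})$, where
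\begin{equation}\label{eq:G}
G_{\su,\sv}=-\sv X(1)-(\su+\sv)\,\m_\ell(X).
\end{equation}
By \eqref{eq:Lip}, $G_{\su,\sv}$ is tame when $|\su|,|\sv|\le K$.

\begin{proof}[Proof of Theorem \ref{thm:TV}(ii)]
We may assume that $N\ge9$. Put $\sigma_i=2\tau_i-1$, $\eta_i=2\xi_i-1$, $s_L=\frac{1+c}{1-c}$ and $s_R=\frac{1+d}{1-d}$. Then
\begin{equation}\label{eq:chi}
1+\chi_i=(1-s_R\sigma_i)(1+s_L\eta_i),\qquad1-\kappa=2\bar\theta(s_L+s_R).
\end{equation}
Define
\[
\tilde R_L=\frac{2s_L}{1-q},\qquad\tilde R_R=\frac{2s_R}{1-q},\qquad\bar S=N+\tilde R_L+\tilde R_R-\frac1{\bar\theta},\qquad r=\frac{1+\tilde R_L+\tilde R_R}{\bar S}.
\]
By \eqref{eq:rates}, $R_L/\tilde R_L=\frac{(1+a)(1-c)}{2(1-ac)}=1+O(N^{-1/2})$, and likewise on the right. Since $\tilde R_L,\tilde R_R\le C/\eps$ and $\bar S\ge(N+\tilde R_L+\tilde R_R)/2$, we have
\begin{equation}\label{eq:r}
r\le2,\qquad r\ell\le CN^{-1/2},\qquad|1-N/\bar S|\le4r,\qquad|\chi_i|\le2(s_L+s_R)\le\eps r\bar S .
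\end{equation}
The number $r$ measures the effect of the slow reservoirs, and $\ell$ measures the nonlinearity. Either may be of order one, but their product is always negligible.

\smallskip\noindent\textbf{Step 1.} We expand $\log S$. Let $Z=S/(\bar\theta\bar S)-1$ and $Z_0=T/(N+1)-1=O_*(\ell)$. By \eqref{eq:notation} and \eqref{eq:chi},
\[
\bar SZ=\sum_{i=1}^N(q^{g_{i-1}}-1)+\sum_{i=1}^N\chi_i+\sum_{i=1}^N\chi_i(q^{g_{i-1}}-1).
\]
The first sum is $NZ_0+O_*(\ell)$. The other two are sums of martingale differences. By Burkholder's inequality and \eqref{eq:r}, they are $O_*(r\ell\bar S)$ and $O_*(r\ell^2\bar S)$, respectively. Hence
\begin{equation}\label{eq:Z}
Z=\frac N{\bar S}Z_0+\frac1{\bar S}\sum_i\chi_i+O_*\Bigl(r\ell^2+\frac\ell{\bar S}\Bigr),\qquad Z-Z_0=O_*(r\ell).
\end{equation}
Clearly $1/(1+Z_0)=O_*(1)$. Since $\E Z\ge0$, we also have $1/(1+Z)\le(\E S)/S$, which is $O_*(1)$ by the tameness in Proposition~\ref{prop:annealed}.

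The function $\varphi(z)=z-\log(1+z)$ has the monotone derivative $z/(1+z)$, which is $O_*(\ell)$ at both $Z$ and $Z_0$. So $\varphi(Z_0)=O_*(\ell^2)$ and
\[
\varphi(Z)=\varphi(Z_0)+O_*(r\ell^2)=\frac N{\bar S}\varphi(Z_0)+O_*(r\ell^2).
\]
Subtracting this from \eqref{eq:Z} and dividing by $\ell$, we get
\begin{equation}\label{eq:logS}
\ell^{-1}\log(1+Z)=\frac N{\bar S}\,\m_\ell(X)+\frac1{\ell\bar S}\sum_i\chi_i+O_*(N^{-1/2}).
\end{equation}
By Proposition~\ref{prop:annealed}, the left side is a tame variable plus a constant. The right side is $O_*(1)$, so this constant is bounded and the left side is tame.

\smallskip\noindent\textbf{Step 2.} We identify the effective parameters. By Theorem~\ref{thm:rep} and Proposition~\ref{prop:annealed}, $\mu_N$ is the law of $\tau$ after $\PP$ is reweighted by
\[
f=e^F\bigl(1+O_*(N^{-1/2})\bigr),\qquad F=-\sv X(1)-(\su+\sv)\,\ell^{-1}\log(1+Z).
\]
By \eqref{eq:chi},
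\[
\sum_i\chi_i=-s_R\sqrt N\,X(1)+\sum_i(s_L-s_R-s_Ls_R\sigma_i)\,\eta_i .
\]
Moreover,
\[
\frac{s_R\sqrt N}{\ell\bar S}=\frac{1-q}\eps\cdot\frac{\tilde R_R}{\bar S}=\frac{R_R}{N+R_L+R_R}+O(N^{-1/2}),\qquad\frac N{\bar S}=\frac N{N+R_L+R_R}+O(N^{-1/2}).
\]
Inserting this into \eqref{eq:logS} and recalling \eqref{eq:eff}, we find $F=G+\Delta+O_*(N^{-1/2})$. Here $G=G_{\su_*,\sv_*}$ and
\[
\Delta=\sum_i(k_1+k_2\sigma_i)\,\eta_i\qquad\text{for constants }|k_1|,|k_2|\le Cr/\sqrt N .
\]
The variable $\Delta$ is tame and $O_*(r)$. By \eqref{eq:tame}, $f=e^{G+\Delta}+O_*(N^{-1/2})$.

\smallskip\noindent\textbf{Step 3.} We show that $\Delta$ has a negligible effect on the first layer. Write $G=\Lambda+\Xi$, where $\Lambda$ is obtained from $G$ by replacing $\m_\ell$ with $\m_0$. Both terms are tame, and $\Lambda=\sum_ie_i(\sigma_i-\eta_i)$ for constants $|e_i|\le C/\sqrt N$. Hoeffding's lemma gives $0\le\m_\ell(X)-\m_0(X)\le\ell\|X\|_\infty^2/2$, so $\Xi=O_*(\ell)$. Hence $(e^\Delta-1)(e^\Xi-1)=O_*(r\ell)$, and
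\begin{equation}\label{eq:split}
e^{G+\Delta}=e^{\Lambda+\Delta}+(e^G-e^\Lambda)+O_*(N^{-1/2}).
\end{equation}
Averaging over the second layer gives
\[
\frac{\E[e^{\Lambda+\Delta}\mid\tau]}{\E[e^\Lambda\mid\tau]}=\prod_{i=1}^N\frac{\cosh(e_i-k_1-k_2\sigma_i)}{\cosh e_i}=\exp\Bigl(\sum_i(e_i'+e_i''\sigma_i)\Bigr)
\]
for constants $|e_i'|,|e_i''|\le Cr/N$. This ratio is $\Gamma+O_*(N^{-1/2})$, where $\Gamma=\exp(\sum_ie_i')$ satisfies $|\log\Gamma|\le Cr$. Also, $(\Gamma-1)(e^G-e^\Lambda)=O_*(r\ell)$. Thus \eqref{eq:split} yields
\[
\E[f\mid\tau]=\Gamma\,\E[e^G\mid\tau]+O_*(N^{-1/2}).
\]
Since $\Gamma\,\E e^G\ge1/C$, the claim follows from \eqref{eq:TVbasic}.
\end{proof}

\subsection{Passage to Brownian motion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} We first show that, for $q\in(0,1)$ and $|\su|,|\sv|\le K$,
\begin{equation}\label{eq:KMT}
\dist\bigl(\nu_N^{(q,a,b)},\sP^{\ell,\su,\sv}\bigr)\le CN^{-1/2}\log N .
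\end{equation}
The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} couples a simple random walk and a Brownian motion so that their maximal distance at times $1,\dots,N$ exceeds $C\log N+y$ with probability at most $Ce^{-y/C}$. Apply it independently to the two layers under $\PP$. After a union bound on the Brownian oscillations between integer times, the variable $\mathcal D=\|h^\tau-B_1\|_\infty+\|h^\xi-B_2\|_\infty$ satisfies
\[
\PP\bigl(\sqrt N\,\mathcal D\ge C\log N+y\bigr)\le Ce^{-y/C},\qquad y\ge0 .
\]

We have $\|X-(h^\tau-h^\xi)\|_\infty\le2/\sqrt N$. By \eqref{eq:Lip}, the exponents in \eqref{eq:G} and \eqref{eq:BM} therefore differ by at most $3K(\mathcal D+2/\sqrt N)$. Both exponents are tame. By \eqref{eq:tame} and \eqref{eq:TVbasic}, the corresponding normalized densities $f$ and $f'$ satisfy $\E|f-f'|\le CN^{-1/2}\log N$. For every Borel set $\mathcal A$ and $s>0$,
\[
\E\bigl[f\mathbf 1_{\{h^\tau\in\mathcal A\}}\bigr]\le\E\bigl[f'\mathbf 1_{\{B_1\in\mathcal A^s\}}\bigr]+\E|f-f'|+\E\bigl[f'\mathbf 1_{\{\mathcal D\ge s\}}\bigr].
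\]
If $s$ is a large enough multiple of $N^{-1/2}\log N$, the last term is at most $C/N$ by the Cauchy--Schwarz inequality. This proves \eqref{eq:KMT}.

\smallskip\noindent\textbf{Step 2.} We prove the upper bound. Let $q\in(0,1)$. If $N\le\eps^{-2}$, combine Theorem~\ref{thm:TV}(ii) with \eqref{eq:KMT} for $(a_*,b_*)$.

If $N\ge\eps^{-2}$, then $u=\su/\ell$ and $v=\sv/\ell$ are bounded by $2K$, and $|u+v|\eps\le4K/\sqrt N$. Theorem~\ref{thm:TV}(i) and \eqref{eq:KMT} give the bound with $(\su,\sv)$ in place of $(\su_*,\sv_*)$. By \eqref{eq:effclose}, the two Brownian measures differ by $O(N^{-1/2})$ in total variation.

For $q\in\{0,1\}$, keep the boundary rates fixed and approximate $q$ from within $(0,1)$. The measure $\mu_N$ and the parameters $\su,\sv$ are continuous in $q$. The bound, applied with $K+1$ in place of $K$, passes to the limit by the continuity of $\sP$.

\smallskip\noindent\textbf{Step 3.} For the lower bound, we use the classical observation on increments over logarithmic windows; compare \cite{ER}. Let $k=\lfloor(\log N)/10\rfloor$. Let $\mathcal A$ be the set of continuous functions that increase by at least $2k/\sqrt N$ over one of the $\lfloor N/k\rfloor$ intervals $[jk/N,(j+1)k/N]\subset[0,1]$.

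For Brownian motion, these $\lfloor N/k\rfloor$ events are independent. Each has the probability that a standard normal variable exceeds $2\sqrt k$, which is at least $N^{-1/4}$ for large $N$. Thus the Wiener measure of $\mathcal A$ tends to one. The density of $\sP^{\ell,\su_*,\sv_*}$ has $L^2$ norm at most $C$, so $\sP^{\ell,\su_*,\sv_*}(\mathcal A)\ge1/2$ for $N\ge C$.

On the other hand, every $h^\tau$ increases by at most $k/\sqrt N$ over each such interval. It therefore has distance at least $k/(2\sqrt N)$ from $\mathcal A$. We conclude that
\[
\dist\bigl(\mu_N,\sP^{\ell,\su_*,\sv_*}\bigr)\ge\min\Bigl(\frac12,\frac k{2\sqrt N}\Bigr),
\]
which finishes the proof.
\end{proof}

\end{document}
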